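\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjx}[thmx]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
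\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Motivic action for Doi--Naganuma lifts]{A short proof of the motivic action conjecture for Doi--Naganuma lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without theta lifts, of the theorem of Horawa and Li that the motivic action conjecture holds for real quadratic base changes of non-icosahedral weight one newforms. The proof applies whenever the base change is cuspidal, with no condition on the level or the discriminant.
\end{abstract}

\maketitle

\section{Introduction}

A system of Hecke eigenvalues can occur in several degrees of cohomology, and Venkatesh, with Prasanna and Harris~\cite{PV,HV}, proposed to explain this by an action of motivic cohomology. For Hilbert modular forms of weight one, Horawa~\cite{Hor} turned the proposal into a formula for the rational structure on coherent cohomology in terms of logarithms of units. Horawa and Li~\cite{HL} proved the formula for a family of base change forms, or Doi--Naganuma lifts, by realizing them as theta lifts. We give a proof which works directly with the Fourier coefficients of the lift.

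Let $f$ be a cuspidal Hilbert newform of parallel weight one over a real quadratic field $F$ of discriminant $D$. Write $E=\Q(f)\subset\C$ for its field of Hecke eigenvalues and $\varrho_f$ for its Artin representation. If $\omega$ is the Hodge bundle on the Hilbert modular surface $X$, the $f$-eigenspace $H^1(X,\omega)_f\subset H^1(X,\omega)\otimes E$ has dimension two over $E$. Over $\C$ it has a basis $\omega_f^1,\omega_f^2$, obtained by making $f$ antiholomorphic in one variable (Section~\ref{subsec:classes}). The Stark units of $\Ad^0\varrho_f$ give a $2\times 2$ regulator matrix $R_f$ (Section~\ref{subsec:statement}).

\begin{conjx}[\cite{Hor}]\label{conjA}
The two entries of $R_f^{-1}\,(\omega_f^1,\omega_f^2)^t$ form an $E$-basis of $H^1(X,\omega)_f$.
\end{conjx}

\begin{thmx}\label{thmB}
Let $f_0\in S_1(N,\chi_0)$ be a newform with Artin representation $\varrho_0$, whose base change $f$ to $F$ is cuspidal. Put $W^+=\Ad^0\varrho_0$ and $W^-=\Ad^0\varrho_0\otimes\chi_F$, where $\chi_F$ is the quadratic character of $F$.
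\begin{enumerate}
\item The space $H^1(X,\omega)_f$ has the $E$-basis
\[
\frac{\omega_f^1+\omega_f^2}{L'(0,W^+)},\qquad \frac{\omega_f^1-\omega_f^2}{L'(0,W^-)}.
\]
\item If the projective image of $\varrho_0$ is not $A_5$, then Conjecture~\ref{conjA} holds. In terms of the Stark units $u_{f_0}$ of $W^+$ and $u_{f_0}^F$ of $W^-$, the space $H^1(X,\omega)_f$ has the $E$-basis
\[
\frac{\omega_f^1+\omega_f^2}{\log|u_{f_0}|},\qquad \frac{\omega_f^1-\omega_f^2}{\log|u_{f_0}^F|}.
\]
For projective image $A_5$, the same is true if Stark's conjecture holds for $W^\pm$.
\end{enumerate}
\end{thmx}

\begin{remark}
This is \cite[Theorem 5.5]{HL} when $D$ and $N$ are odd, squarefree and coprime. In that case $f$ is automatically cuspidal, because $\varrho_0\otimes\chi_F$ is ramified at the primes dividing $D$ and so is not isomorphic to $\varrho_0$. Part (1) is stated there with Petersson norms; Remark~\ref{rmk:Pet} gives the translation.
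\end{remark}

\subsection{Sketch of proof}

We keep the outer frame of~\cite{HL}. Exchanging the two variables shows that the lines $\C(\omega_f^1\pm\omega_f^2)$ are defined over $E$. A rational functional then determines the rational vectors on one line, and a rational pairing determines them on the other. The work lies in the following statement, where $a\sim b$ means $a/b\in E^\times$.

\begin{thmx}[Propositions~\ref{prop:curve} and~\ref{prop:surface}]\label{thmC}
There are an $E$-valued linear form $\Cc$ and an $E$-valued alternating form $\langle-,-\rangle$ on $H^1(X,\omega)_f$ whose complexifications satisfy
\[
\Cc(\omega_f^2)=-\Cc(\omega_f^1)\sim L'(0,W^-),\qquad
\langle\omega_f^2,\omega_f^1\rangle\sim L'(0,W^+)\,L'(0,W^-).
\]
\end{thmx}

The functional of~\cite{HL} is a weighted sum of integrals over Hirzebruch--Zagier divisors. To evaluate it, Horawa and Li prove Hecke equivariance of the theta lift for similitude groups, choose Schwartz functions at the primes dividing $DN$, and unfold the lift in both directions. Its rationality comes from a cancellation between Gauss sums and the Galois action on connected components.

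We replace these steps by two lemmas. The first says that multiplying Fourier coefficients by a periodic $E$-valued function is an $E$-rational operation on coherent cohomology (Lemma~\ref{lem:twist}). We twist by $\overline{\chi}_0\chi_F$, which also deletes every bad Euler factor, and define $\Cc$ by integrating over the diagonal. The second is the Rankin--Selberg formula for the integral of an automorphic function in terms of its constant term (Lemma~\ref{lem:RS}). It reduces the value of $\Cc$ to an identity between unramified Euler factors. The same two lemmas give the pairing. No result of~\cite{HL} is used.

\begin{remark}
The link between diagonal periods and the pole of the series $\sum c(n\Oc_F)n^{-s}$ is due to Asai~\cite{Asai}; see also~\cite{HLR,Flicker}. In Betti cohomology, rational structures have been compared using Asai $L$-functions and duality by Grobner, Harris and Lapid~\cite{GHL}, after Urban and Ghate. Asai's integral is used in coherent cohomology, for unequal weights, in~\cite{GLZ}. Testing Conjecture~\ref{conjA} on the diagonal curve is an idea of Horawa~\cite[\S6]{Hor}, who did so numerically and without a twist. What we add is the observation that the classical twist by translations makes this test both rational and non-zero for every cuspidal base change.
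\end{remark}

\section{Preliminaries}

\subsection{Notation}

We keep the hypotheses of Theorem~\ref{thmB}. Let $\Oc$ be the ring of integers of $F$, and write $\alpha\mapsto\alpha_1,\alpha_2$ for the real embeddings. The different is generated by the element $\delta$ with $\delta_1=\sqrt D$ and $\delta_2=-\sqrt D$. Put $\ebf(x)=e^{2\pi ix}$. On $\Hb^d$ we use coordinates $z=x+iy$ and the measure $d\mu=\prod_j y_j^{-2}dx_jdy_j$, and $\Tr$ and $\Nm$ denote the sum and product of coordinates.

The restriction $\varrho_f$ of $\varrho_0$ to $\Gal(\overline\Q/F)$ is irreducible, since $f$ is cuspidal. It is odd with traces in $E$, so we may take its values in $\GL_2(E)$. For $\sigma\in\Aut(\C/E)$, the representation $\varrho_0^\sigma$ also extends $\varrho_f$, so it equals $\varrho_0$ or $\varrho_0\otimes\chi_F$ by Schur's lemma. Hence $\chi_0=\det\varrho_0$ takes values in $E$, and $W^\pm$ are representations on the traceless matrices over $E$. Write
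\[
L(s,\varrho_f)=\sum_\af c(\af)\Nm(\af)^{-s},\qquad c(\alpha):=c(\alpha\Oc).
\]
The coefficients $c(\af)$ are invariant under $\Gal(F/\Q)$, and are $O(\Nm(\af)^\varepsilon)$ for all $\varepsilon>0$.

Fix a positive integer $M$ divisible by $DN$ and by the level $\nf$ of $f$. We regard
\[
\xi:=\overline\chi_0\,\chi_F
\]
as a Dirichlet character modulo $M$. It is odd and $E$-valued. A superscript $M$ on an $L$-function means that the Euler factors at primes dividing $M$ are removed.

\subsection{Coherent cohomology classes}\label{subsec:classes}

On a smooth toroidal compactification of a Hilbert modular surface or modular curve, with boundary $\partial$, we write $\omega^\can$ for the canonical extension of $\omega$, and $(\omega^m)^\sub=(\omega^\can)^m(-\partial)$. We use two foundational facts~\cite[\S\S2--3]{HarA}. First, the cohomology of these sheaves, with its rational structure, is independent of the compactification and functorial in the level. Second, the cohomology of $(\omega^m)^\sub$ over $\C$ is computed by the Dolbeault complex of rapidly decreasing forms. In this description cup products are wedge products, and in dimension $d$ the algebraic trace on $H^d(\Omega^d)$ is $\pm(2\pi i)^{-d}\int$.

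As in~\cite{HL}, $X$ has level $K_1(\nf)$ and carries the model over $\Q$ given by $\mu_\nf$-level structures. (If the level is not neat, $X$ is understood as a stack.) By the $q$-expansion principle~\cite[\S5]{DR}, a section of $\omega^m$ is rational exactly when its Fourier coefficients are. By definition, $H^1(X,\omega)$ is the image of $H^1(X,\omega^\sub)$ in $H^1(X,\omega^\can)$. The basis $\omega_f^1,\omega_f^2$ of $H^1(X,\omega)_f\otimes\C$ is given by the cusp forms $g\mapsto f(gw_j)$, where $w_j$ is $\diag(-1,1)$ at the $j$-th real place; see~\cite{HarB} and \cite[\S4]{Hor}.

We need these classes only on the identity component of $X$. For $x\in\R^2$ and $y\in(\R^\times)^2$, the normalized adelic form $f$ has the expansion
\[
f\begin{pmatrix}y&x\\0&1\end{pmatrix}
=|y_1y_2|^{1/2}\sum_{\nu\in\delta^{-1}\Oc,\ \nu y\gg0}c(\nu\delta)\,e^{-2\pi\Tr(\nu y)}\,\ebf(\Tr(\nu x)).
\]
Changing the sign of $y_j$ and putting $\nu=(-1)^j\alpha/\delta$, we find that on this component
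\begin{equation}\label{eq:fj}
\omega_f^j=f_j\,\bar\partial\log y_j,\qquad
f_j(z)=\sum_{\alpha\in\Oc,\ \alpha\gg0}c(\alpha)\,e^{-2\pi\Tr(\alpha y)/\sqrt D}\,\ebf\big((-1)^j\Tr(\alpha x/\delta)\big).
\end{equation}
The constant in the $(0,1)$-form $\bar\partial\log y_j=i\,d\bar z_j/2y_j$ is fixed by
\begin{equation}\label{eq:measure}
dz_j\wedge\bar\partial\log y_j=y_j\,\frac{dx_j\wedge dy_j}{y_j^2}.
\end{equation}
This is the normalization of~\cite{HL}, except that $\diag(1,-1)$ is used there, which changes the sign of both classes.

\begin{lemma}\label{lem:lift}
The $f$-eigenspace $V\subset H^1(X,\omega^\sub)\otimes E$ maps isomorphically onto $H^1(X,\omega)_f$.
\end{lemma}

\begin{proof}
The map is onto because the $\omega_f^j$ are represented by rapidly decreasing eigenforms. Its kernel lies in a Hecke quotient of $H^0(\partial,\omega^\can)\otimes E$, the space of possible constant terms at the cusps. Over $\C$, this space consists of the $K_1(\nf)$-fixed vectors in a sum of principal series induced from pairs $\psi_1,\psi_2$ of finite order Hecke characters. Its Hecke eigenvalues therefore have the form $\pf\mapsto\psi_1(\pf)+\psi_2(\pf)$. By Chebotarev's theorem these are not the eigenvalues of $f$, as $\varrho_f$ is irreducible.
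\end{proof}

\subsection{Rational twists}\label{subsec:twist}

For $k=\Q$ or $F$, of degree $d$, let
\[
\Gamma_k=\diag(M,1)^{-1}\,\Gamma(M\Oc_k)\,\diag(M,1)\subset\SL_2(\Oc_k),
\]
where $\Gamma(M\Oc_k)$ is the principal congruence subgroup. This group is neat. It contains the translations $t_\beta\colon z\mapsto z+\beta$ for $\beta\in\Oc_k$, and it is normalized by those with $\beta\in M^{-1}\Oc_k$.

The modular forms of parallel weight for $\Gamma(M\Oc_k)$, and hence for $\Gamma_k$, are spanned by forms with rational Fourier coefficients~\cite[\S1]{Shi}. Taking $\mathrm{Proj}$ of the graded ring of such forms gives a model over $\Q$ of the minimal compactification of $\Gamma_k\backslash\Hb^d$, together with $\omega$. Let $C$ be the resulting curve, and let $S$ be the minimal resolution of the resulting surface, which is a toroidal compactification. The following maps preserve rationality of Fourier expansions. They are therefore defined over $\Q$, compatibly with $\omega$:
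\begin{itemize}
\item the projection from $\Gamma_F\backslash\Hb^2$ to the identity component of $X$;
\item the swap $\sw\colon S\to S$, $(z_1,z_2)\mapsto(z_2,z_1)$;
\item the diagonal $\iota\colon C\to S$, which pulls $\omega$ back to $\omega_C^2$ and sends cusps to the boundary;
\item the Kodaira--Spencer isomorphisms $(\omega_C^2)^\sub\cong\Omega^1_C$ and $(\omega^2)^\sub\cong\Omega_S^2$, given by
\begin{equation}\label{eq:KS}
h\mapsto 2\pi i\,h\,dz\qquad\text{and}\qquad h\mapsto(2\pi i)^2\sqrt D\,h\,dz_1\wedge dz_2 .
\end{equation}
\end{itemize}
For the last item, note that the two differentials are $h\,d\log\ebf(z)$ and $\frac12h\,d\log\ebf(\Tr(\delta z))\wedge d\log\ebf(\Tr z)$.

Put $H=H^1(S,\omega^\sub)\otimes E$. Pullback gives an $E$-linear map $V\to H$, and we also write $\omega_f^j$ for the classes of the forms~\eqref{eq:fj} in $H\otimes_E\C$.

\begin{lemma}\label{lem:twist}
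For a function $\phi\colon\Oc/M\Oc\to E$, let $T_\phi$ be the operator on forms which multiplies the Fourier term containing $\ebf(\Tr(\alpha x/\delta))$ by $\phi(\alpha)$, for each $\alpha\in\Oc$. Then $T_\phi$ acts on the rapidly decreasing Dolbeault complex of $\omega$ on $S$, and the induced endomorphism of $H\otimes_E\C$ preserves $H$.
\end{lemma}

\begin{proof}
Expand $\phi(\alpha)=\sum_\beta\hat\phi(\beta)\,\ebf(\Tr(\alpha\beta/\delta))$, with $\beta\in M^{-1}\Oc/\Oc$. Then $T_\phi=\sum_\beta\hat\phi(\beta)\,t_\beta^*$, which proves the first claim. Let $\sigma\in\Aut(\C/E)$ raise $M$-th roots of unity to the power $a$. Applying $\sigma$ to the expansion of $\phi$ gives $\sigma(\hat\phi(\beta))=\hat\phi(a\beta)$. The automorphism $t_\beta$ of $(S_\C,\omega)$ multiplies the Fourier coefficients of holomorphic modular forms by the $M$-th roots of unity $\ebf(\Tr(\alpha\beta/\delta))$, so its conjugate under $\sigma$ is $t_{a\beta}$. Thus $\sigma$ permutes the terms of $\sum_\beta\hat\phi(\beta)\,t_\beta^*$, and the sum is defined over $E$.
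\end{proof}

\subsection{Artin $L$-functions}

\begin{lemma}\label{lem:FE}
The numbers $L'(0,W^\pm)$ are non-zero, and
\[
L'(0,W^+)\sim\pi^{-2}L^M(1,W^+),\qquad L'(0,W^-)\sim\sqrt D\,\pi^{-2}L^M(1,W^-).
\]
\end{lemma}

\begin{proof}
Let $W=W^\pm$. As $\varrho_f$ is irreducible, $W$ has no trivial constituent, so $L(1,W)$ is finite and non-zero. Each Euler factor at $s=1$ lies in $E^\times$, so $L(1,W)\sim L^M(1,W)$. The representation $W$ is orthogonal, and complex conjugation acts on it with eigenvalues $1,-1,-1$. If $\mathfrak f(W)$ is its conductor, the functional equation therefore reads
\[
2L'(0,W)=\pm\,\mathfrak f(W)^{1/2}\,\pi^{-2}L(1,W).
\]
By a theorem of Serre~\cite{Serre}, $\mathfrak f(W)/\mathfrak f(\det W)$ is a square for any orthogonal $W$. It remains to note that $\det W^+=1$ and $\det W^-=\chi_F$. (For $N$ squarefree and prime to $D$, one sees directly that the two conductors are $N^2$ and $N^2D^3$.)
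\end{proof}

\section{Periods of Doi--Naganuma lifts}

In this section we prove Theorem~\ref{thmC}. We define the functional and the pairing on $H$; they restrict to $H^1(X,\omega)_f$ through Lemma~\ref{lem:lift} and the map $V\to H$.

\subsection{The Rankin--Selberg formula}

The next lemma is classical. It is usually read off from the residue of an Eisenstein series, and its relation to closed horocycles is explained in~\cite{Zag}. Since the constant matters, we include a proof, using Margulis' thickening argument (see~\cite{EM}).

\begin{lemma}\label{lem:RS}
Let $k=\Q$ or $F$, of degree $d$ and discriminant $D_k$. Let $\Gamma\subset\SL_2(\Oc_k)$ be a subgroup of finite index containing the translations by $\Oc_k$, and let $\Phi$ be a continuous function on $\Gamma\backslash\Hb^d$ which tends to zero at the cusps. Suppose that the average of $\Phi(x+iy)$ over $x\in\R^d/\Oc_k$ is
\[
\Phi_b(y)=\Nm(y)\sum_{\alpha\in\Oc_k,\ \alpha\gg0}b(\alpha)\,e^{-\kappa\Tr(\alpha y)},
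\]
where $\kappa>0$, and $b(\alpha)$ depends only on the ideal $(\alpha)$ and is $O(\Nm(\alpha)^\varepsilon)$ for all $\varepsilon>0$. Put $Z_b(s)=\sum b(\alpha)\Nm(\alpha)^{-s}$, summed over the ideals $(\alpha)$ with $\alpha\gg0$. Then
\[
\int_{\Gamma\backslash\Hb^d}\Phi\,d\mu
=\frac{2D_k\,[\SL_2(\Oc_k):\pm\Gamma]}{(\pi\kappa)^d}\;\zeta_k(2)\lim_{s\to1^+}\frac{Z_b(s)}{Z_1(s)}.
\]
\end{lemma}

\begin{proof}
Let $m_b$ be the mean value of $\Phi$. We first show that $\Phi_b(ty)\to m_b$ as $t\to0^+$, for each $y$. View $\Phi$ as a uniformly continuous function on $\Gamma\backslash\SL_2(\R)^d$. Then $\Phi_b(ty)$ is the average over $x$ of $\Phi(n_xa_t)$, where $n_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $a_t=\diag((ty)^{1/2},(ty)^{-1/2})$. If $p$ is lower triangular and close to $1$, then so is $a_t^{-1}pa_t$, uniformly for $t\le1$. So, with an error which is uniformly as small as we like, we may replace $n_x$ by $n_xp$ and average also over small $p$. The new average is $\int\Phi(ga_t)h(g)\,dg$ for a bounded probability density $h$ independent of $t$. As $\Gamma$ is an irreducible lattice, this tends to $m_b$ by the Howe--Moore mixing theorem~\cite{HM}.

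For the constant sequence $b=1$, the function $\Phi_1(ty)$ is a Riemann sum for a lattice of covolume $t^dD_k^{1/2}$. It is bounded and tends to $m_1:=\kappa^{-d}D_k^{-1/2}$.

Let $U$ be the group of totally positive units. For $s>1$, unfolding gives
\[
\int_{\R_{>0}^d/U}\Phi_b(y)\Nm(y)^{s-1}\,d^\times y=\Gamma(s)^d\kappa^{-ds}Z_b(s).
\]
The set $\{\Nm(y)=1\}/U$ is compact, say of volume $v$. The function $\Phi_b$ is bounded, and it decays exponentially as $\Nm(y)^{1/d}\to\infty$. By dominated convergence, $(s-1)$ times the left side tends to $v\,m_b$ as $s\to1^+$. The same holds for $b=1$, so $m_b=m_1\lim Z_b/Z_1$. Now multiply by the volume of $\Gamma\backslash\Hb^d$, using Siegel's formula $\mathrm{vol}(\SL_2(\Oc_k)\backslash\Hb^d)=2\pi^{-d}D_k^{3/2}\zeta_k(2)$ \cite[\S IV.1]{vdG}.
\end{proof}

We will apply the lemma twice, both times with $\kappa=4\pi/\sqrt D$. To identify the Dirichlet series, put
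\[
h_r(A,B)=\sum_{i=0}^rA^iB^{r-i},\qquad P(T)=\Big(1-\frac ABT\Big)(1-T)\Big(1-\frac BAT\Big).
\]
Summing geometric series gives
\begin{equation}\label{eq:Euler}
\sum_{r\ge0}\frac{h_r(A,B)^2}{(AB)^r}\,T^r=\frac{1+T}{P(T)},\qquad
\sum_{r\ge0}\frac{h_r(A^2,B^2)}{(-AB)^r}\,T^r=\frac{1+T}{P(-T)}.
\end{equation}

\subsection{Unfolding I: the functional}

Let $\phi$ be equal to $\xi$ on $\Z/M\Z\subset\Oc/M\Oc$ and zero elsewhere. Define
\[
\Cc(\eta)=\int_C dz\wedge\iota^*(T_\phi\eta).
\]
By~\eqref{eq:KS}, this is up to sign the algebraic trace of $\iota^*(T_\phi\eta)\in H^1(C_\C,\Omega^1)$. Hence $\Cc(H)\subset E$ by Lemma~\ref{lem:twist}.

\begin{proposition}\label{prop:curve}
We have $\Cc(\omega_f^2)=-\Cc(\omega_f^1)\sim L'(0,W^-)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:measure}, $\Cc(\omega_f^j)$ is the integral of $\Phi(z)=y\,(T_\phi f_j)(z,z)$ against $d\mu$. On the diagonal we have $\Tr(\alpha x/\delta)=(\alpha_1-\alpha_2)x/\sqrt D$, so averaging over $x$ keeps only the terms of~\eqref{eq:fj} with $\alpha=n\in\Z_{>0}$. As $\xi$ is odd, Lemma~\ref{lem:RS} applies with $k=\Q$ and
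\[
b(n)=\xi((-1)^jn)\,c(n)=(-1)^j\,\xi(n)\,c(n).
\]
In particular, $\Cc(\omega_f^2)=-\Cc(\omega_f^1)$.

For $p\nmid M$, let $A,B$ be the Frobenius eigenvalues of $\varrho_0$ at $p$. If $p$ splits in $F$, then $c(p^r)=h_r(A,B)^2$ and $\xi(p)^{-1}=AB$. If $p$ is inert, then $c(p^r)=h_r(A^2,B^2)$ and $\xi(p)^{-1}=-AB$. So~\eqref{eq:Euler} with $T=p^{-s}$ gives
\[
\sum_{n\ge1}\frac{\xi(n)c(n)}{n^s}=\frac{\zeta^M(s)\,L^M(s,W^-)}{\zeta^M(2s)}.
\]
Since $Z_1=\zeta$, Lemmas~\ref{lem:RS} and~\ref{lem:FE} yield $\Cc(\omega_f^2)\sim\sqrt D\,\pi^{-2}L^M(1,W^-)\sim L'(0,W^-)$.
\end{proof}

\subsection{Unfolding II: the pairing}

Now let $\phi'=\xi\circ\Nm$, and define
\[
\langle\eta,\eta'\rangle=\sqrt D\int_S dz_1\wedge dz_2\wedge\eta\wedge T_{\phi'}\eta' .
\]
By~\eqref{eq:KS}, this is up to sign the algebraic trace of $\eta\cup T_{\phi'}\eta'\in H^2(S_\C,\Omega^2)$. Hence $\langle H,H\rangle\subset E$ by Lemma~\ref{lem:twist}.

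\begin{proposition}\label{prop:surface}
We have $\langle\omega_f^j,\omega_f^j\rangle=0$ for $j=1,2$, and
\[
\langle\omega_f^2,\omega_f^1\rangle=-\langle\omega_f^1,\omega_f^2\rangle\sim L'(0,W^+)\,L'(0,W^-).
\]
\end{proposition}

\begin{proof}
The first claim holds because $d\bar z_j\wedge d\bar z_j=0$. By~\eqref{eq:measure},
\[
\langle\omega_f^2,\omega_f^1\rangle=\sqrt D\int y_1y_2\,f_2\,T_{\phi'}f_1\,d\mu,\qquad
\langle\omega_f^1,\omega_f^2\rangle=-\sqrt D\int y_1y_2\,f_1\,T_{\phi'}f_2\,d\mu .
\]
Averaging over $x$ pairs the $\alpha$-term of $f_1$ with the $\alpha$-term of $f_2$. As $\phi'$ is even, Lemma~\ref{lem:RS} applies to both integrals with $k=F$ and the same coefficients $b(\af)=\xi(\Nm\af)\,c(\af)^2$. So the two integrals are equal.

The series $Z_b$ and $Z_1$ run over the trivial narrow ideal class, which we detect with the characters $\psi$ of the narrow class group. If $\pf\nmid M$ and $A,B$ are the Frobenius eigenvalues of $\varrho_f$ at $\pf$, then $c(\pf^r)=h_r(A,B)$ and $\xi(\Nm\pf)^{-1}=AB$. The first identity in~\eqref{eq:Euler} gives
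\[
\sum_\af\frac{\psi(\af)b(\af)}{\Nm(\af)^s}=\frac{L^M(s,\psi)\,L^M(s,\Ad^0\varrho_f\otimes\psi)}{L^M(2s,\psi^2)}.
\]
The numerator is the partial Artin $L$-function of $\Hom(\varrho_f,\varrho_f\otimes\psi)$, so the series is regular at $s=1$ unless $\varrho_f\otimes\psi\cong\varrho_f$. In that case $\psi(\af)c(\af)=c(\af)$ for all $\af$, and the series equals the one for $\psi=1$. On the other hand, $L(s,\psi)$ has a pole only for $\psi=1$. Summing over $\psi$, we conclude that $\lim Z_b/Z_1$ is a positive rational multiple of
\[
\frac{L^M(1,\Ad^0\varrho_f)}{\zeta_F(2)}=\frac{L^M(1,W^+)\,L^M(1,W^-)}{\zeta_F(2)}.
\]
Thus $\langle\omega_f^2,\omega_f^1\rangle\sim\sqrt D\,\pi^{-4}L^M(1,W^+)L^M(1,W^-)$ by Lemma~\ref{lem:RS}, and Lemma~\ref{lem:FE} finishes the proof.
\end{proof}

\section{Motivic action conjecture}

\subsection{Statement of the conjecture}\label{subsec:statement}

Let $L/\Q$ be a finite Galois extension which contains $F$ and through which $\varrho_0$ factors. The Stark unit group of $f$ is
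\[
U_f=\Hom_{E[\Gal(L/F)]}(\Ad^0\varrho_f,\ \Oc_L^\times\otimes E).
\]
Extend the two real embeddings of $F$ to $\tau_1,\tau_2\colon L\to\C$, with complex conjugations $c_1,c_2\in\Gal(L/F)$. As generator of the line in $\Ad^0\varrho_f$ fixed by $c_i$ we take the traceless matrix $v_i=\varrho_f(c_i)$. For a basis $\varphi_1,\varphi_2$ of $U_f$, the matrix in Conjecture~\ref{conjA} is
\[
R_f=\big(\log|\tau_i\varphi_j(v_i)|\big)_{i,j},
\]
where $\log|\cdot|$ is extended $E$-linearly. A change of basis multiplies $R_f$ on the right by an element of $\GL_2(E)$, and so does not affect the conjecture.

\subsection{Conjecture for base change forms}\label{subsec:BC}

We recall the computation of $R_f$ from~\cite[\S6]{Hor}. By Frobenius reciprocity, $U_f$ is the direct sum of the spaces $\Hom_{E[\Gal(L/\Q)]}(W^\pm,\Oc_L^\times\otimes E)$. Each is a line by Dirichlet's unit theorem. Choose generators $\varphi^\pm$, put
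\[
u_{f_0}=\varphi^+(v_1),\qquad u_{f_0}^F=\varphi^-(v_1),
\]
and take absolute values through $\tau_1$. Write $\tau_2=\tau_1\circ g$, where $g\in\Gal(L/\Q)$ is non-trivial on $F$. Then $c_2=g^{-1}c_1g$, so $g\varphi^\pm(v_2)=\varphi^\pm(\pm v_1)$. In the basis $\varphi^+,\varphi^-$ we get
\[
R_f=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}\log|u_{f_0}|&0\\0&\log|u_{f_0}^F|\end{pmatrix}.
\]
Hence Conjecture~\ref{conjA} says exactly that the two classes in Theorem~\ref{thmB}(2) form an $E$-basis.

\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of (1)]
By Lemma~\ref{lem:lift} we may work in $V$. Proposition~\ref{prop:surface} shows that $\omega_f^1,\omega_f^2$ remain linearly independent in $H\otimes_E\C$, so we may regard $V$ as a subspace of $H$. By~\eqref{eq:fj} and the Galois invariance of $c(\af)$, the $E$-rational involution $\sw^*$ exchanges $\omega_f^1$ and $\omega_f^2$. It therefore preserves $V$, and its eigenlines are defined over $E$. Thus $V$ has an $E$-basis
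\[
\eta^\pm=\frac{\omega_f^1\pm\omega_f^2}{\lambda^\pm},\qquad\lambda^\pm\in\C^\times .
\]
By Propositions~\ref{prop:curve} and~\ref{prop:surface},
\[
\Cc(\eta^-)=-\frac{2\,\Cc(\omega_f^2)}{\lambda^-}\sim\frac{L'(0,W^-)}{\lambda^-},\qquad
\langle\eta^+,\eta^-\rangle=\frac{2\langle\omega_f^2,\omega_f^1\rangle}{\lambda^+\lambda^-}\sim\frac{L'(0,W^+)\,L'(0,W^-)}{\lambda^+\lambda^-}.
\]
Both numbers lie in $E$ and are non-zero. Hence $\lambda^\pm\sim L'(0,W^\pm)$.
\end{proof}

\begin{proof}[Proof of (2)]
Stark's conjecture \cite[Ch.~I, \S5]{Tate} for $W^+$ and $W^-$ gives
\[
L'(0,W^+)\sim\log|u_{f_0}|,\qquad L'(0,W^-)\sim\log|u_{f_0}^F|.
\]
By (1) and Section~\ref{subsec:BC}, it remains to check, as in~\cite{HL}, that this conjecture is known outside the case $A_5$. It is preserved by direct sums and induction \cite[Ch.~I, \S7]{Tate}, and it holds for:
\begin{itemize}
\item[(a)] representations with rational traces \cite{StarkII}, \cite[Ch.~II, \S7]{Tate};
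\item[(b)] representations whose $L$-function does not vanish at $s=0$ \cite[Ch.~III, \S1]{Tate};
\item[(c)] abelian characters of imaginary quadratic fields \cite{StarkIV}.
\end{itemize}
If the projective image of $\varrho_0$ is $A_4$ or $S_4$, its elements have order at most $4$, so (a) applies to $W^\pm$. Otherwise it is dihedral, and $\varrho_0$ is induced from a quadratic field $K\ne F$. Then $W^\pm$ is the sum of a quadratic character, $\chi_K$ or $\chi_K\chi_F$, and a representation $I$ induced from a character of $K$. The quadratic character is covered by (a). If $K$ is imaginary, $I$ is covered by (c). If $K$ is real, the quadratic character is even, so complex conjugation acts on $I$ by $-1$ and (b) applies.
\end{proof}

\begin{remark}\label{rmk:Pet}
With the measures of~\cite{HL}, the standard formula for the Petersson norm \cite[Theorem 7.1]{HT} reads $\langle f_0,f_0\rangle\sim\pi^{-2}L(1,W^+)$ and $\langle f,f\rangle\sim\sqrt D\,\pi^{-4}L(1,\Ad^0\varrho_f)$. By Lemma~\ref{lem:FE}, the denominators in Theorem~\ref{thmB}(1) may thus be replaced by $\langle f_0,f_0\rangle$ and $\langle f,f\rangle/\langle f_0,f_0\rangle$.
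\end{remark}

\subsection{Explicit example}

We close with a check on the normalizations, which is not part of the proof. Let $F=\Q(\sqrt5)$, and let $f_0$ be the weight one newform of level $23$. Then $u_{f_0}$ may be taken to be the real root $\epsilon$ of $x^3-x-1$. Computing Euler factors as in Proposition~\ref{prop:curve}, now including $5$ and $23$, gives
\[
\sum_{n\ge1}\frac{c(n)}{n^s}=\frac{\zeta(s)\,L(s,\varrho_0)\,L(s,\chi_{-115})}{\zeta(2s)\,(1+23^{-s})}.
\]
By the class number formula, $L(1,\varrho_0)=2\pi\log\epsilon/\sqrt{23}$ and $L(1,\chi_{-115})=2\pi/\sqrt{115}$. For $j=1,2$, Lemma~\ref{lem:RS} now gives
\[
\int_{\Gamma_0(23)\backslash\Hb}y\,f_j(z,z)\,d\mu
=\frac{48\sqrt5}{4\pi^2}\cdot\frac{4\pi^2\log\epsilon}{23\sqrt5}\cdot\frac{23}{24}=2\log\epsilon .
\]
So the untwisted diagonal period of $(\omega_f^1+\omega_f^2)/\log\epsilon$, the kind of period studied numerically in~\cite[\S6]{Hor}, equals $4$. It is rational, as Theorem~\ref{thmB} requires.

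\end{document}
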